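# Swirling without flipping: Torque and spin-up of pre-stressed active filaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elastic rod clamped at both ends buckles into a twisted three-dimensional shape when its ends are brought close enough together. Simulations by Fatehiboroujeni, Gopinath and Goyal indicate that any non-zero follower force makes such a shape swirl about the end-to-end axis, at a rate linear in the force, and that the direction of swirling flips periodically. Here we treat the problem analytically for an inertial Kirchhoff rod with quadratic drag, neglecting the rotary inertia of its cross-sections. First, we express the driving torque in closed form through the clamp reactions. We prove that it is non-zero for every non-planar state of least energy, for any slack and any torsional-to-bending stiffness ratio up to one. Second, we prove that flipping has a positive threshold: under a weak force the rod keeps its handedness for all time. Third, for almost all parameter values, we derive the swirling rate with an error bound uniform in time. It rises as a hyperbolic tangent to a value proportional to the square root of the force. Weakly driven twisted filaments are therefore one-way rotors whose direction and speed follow from their static shape.

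## I. INTRODUCTION

Forces that stay tangent to a deforming filament cannot be derived from a potential, and they can sustain motion against fluid drag. The best understood example is the cantilever, which is straight until the load reaches a critical value and then beats or whirls [2, 3]. Its bifurcations have been computed in detail [4], and weakly nonlinear theories describe the onset of motion [5, 6].

A rod clamped at both ends can store pre-stress. With increasing slack it first forms a planar elastica and then twists out of plane [7, 8]. Fatehiboroujeni, Gopinath and Goyal [1] simulated these twisted states under a distributed follower force. They reported swirling under any non-zero force, a frequency roughly linear in the force, and periodic flips in which the twist drains away and returns with the opposite sign. They proposed that the axial moment of the follower force drives the swirling and that the flips are relaxation oscillations. To our knowledge, neither proposal has been tested analytically.

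The cantilever theories do not apply, because they expand about a straight state at a Hopf bifurcation. Rigorous work on rod dynamics covers, for example, the stability of energy minimizers under conservative loads [9] and inertialess immersed rods [10]. It is also known that a driven system tends to drift along a family of symmetry-related equilibria [11], and this has been used to motorize fibres [12]. That principle does not say whether the drift is non-zero or whether it persists. Persistence is delicate here, since quadratic drag gives no damping at linear order.

In this article we settle both questions for weak forces. Section II presents the model. Sections III A–C show that the torque never vanishes on twisted base states (Theorem 1). Section III D excludes flips (Theorem 2), and Sections III E–F give the swirling frequency (Theorem 3). Sections IV and V compare these results with the simulations and summarize them.

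## II. CONTINUUM ROD MODEL

### A. Governing equations

We use units in which the length $L$, the bending stiffness $EI$ and the mass per unit length equal one. Arc-length runs over $[-\sigma,\sigma]$ with $\sigma=1/2$. Primes and dots denote derivatives in $s$ and $t$. The centerline $\mathbf r$ has unit tangent $\mathbf t=\mathbf r'$ and velocity $\mathbf v$. The internal force $\mathbf f$ and moment $\mathbf q$ obey

$$\dot{\mathbf v}=\mathbf f'-F\mathbf t-\mathbf g,\qquad \mathbf q'+\mathbf t\times\mathbf f=0,\qquad \mathbf q=\mathbf t\times\mathbf t'+\tau\mathbf t. \tag{1}$$

Here $F$ is the follower force density, and the twisting moment $\tau$ is uniform in $s$ by the second equation. The Morison drag is

$$\mathbf g(\mathbf t,\mathbf v)=c_\perp|\mathbf v_\perp|\mathbf v_\perp+c_\parallel|\mathbf v_\parallel|\mathbf v_\parallel,\qquad c_\perp,c_\parallel>0,$$

with components taken relative to $\mathbf t$. The clamps are coaxial and have no relative rotation:

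$$\mathbf r(-\sigma)=0,\qquad \mathbf r(\sigma)=\ell\mathbf e,\qquad \mathbf t(\pm\sigma)=\mathbf e,\qquad 0<\ell=L_{ee}/L<1.$$

This is the model of Ref. [1] without the rotary inertia of the sections, whose dimensionless coefficient $d^2/16L^2$ is about $10^{-7}$ there. Self-contact is ignored. A *motion* is a solution for which $\dot{\mathbf v}$, $\mathbf v''$ and $\mathbf r''''$ are locally square integrable. Our estimates hold for as long as a motion exists; we do not prove global existence.

### B. Strain energy and base states

The tangent traces a closed curve on the unit sphere, the *tantrix*. Let $A=GJ/EI$ and $\Sigma=-\tau/A$. By Fuller's relation [13], $\Sigma$ equals, modulo $4\pi$, the signed area enclosed by the tantrix. A configuration is thus a pair $(\mathbf t,\Sigma)$ with $\mathbf t\in H^1$ and $\int\mathbf t\,ds=\ell\mathbf e$. Its strain energy is

$$U=\tfrac12\int|\mathbf t'|^2ds+\tfrac12A\Sigma^2,\qquad \delta\Sigma=\int\delta\mathbf t\cdot(\mathbf t'\times\mathbf t)\,ds .$$

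A *base state* is a global minimizer of $U$, with energy $U_{\min}$. Base states exist by the direct method, since $\Sigma$ is continuous under weak $H^1$ convergence. They satisfy $|\Sigma|\le2\pi$. We take $0<A\le1$, which covers circular rods with non-negative Poisson ratio.

### C. Balance laws and trial displacements

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm in $s$. The letters $c,C$ denote positive constants independent of $F$ and $t$. Call $\mathbf X$ admissible if $\mathbf X'\perp\mathbf t$ and $\mathbf X=\mathbf X'=0$ at the ends. For such $\mathbf X$, Eq. (1) gives

$$\langle\dot{\mathbf v},\mathbf X\rangle=-dU[\mathbf X]-\langle F\mathbf t+\mathbf g,\mathbf X\rangle. \tag{2}$$

Take $\mathbf X=\mathbf v$ and use $\langle\mathbf g,\mathbf v\rangle\ge c\|\mathbf v\|^3$. The total energy $\mathcal E=\frac12\|\mathbf v\|^2+U$ then satisfies

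$$\dot{\mathcal E}=-\langle F\mathbf t+\mathbf g,\mathbf v\rangle\le C|F|^{3/2}-\tfrac12\langle\mathbf g,\mathbf v\rangle. \tag{3}$$

Rotating the centerline about $\mathbf e$ leaves $U$ unchanged. Taking $\mathbf X=\boldsymbol\xi\equiv\mathbf e\times\mathbf r$ therefore gives

$$\frac{d}{dt}\langle\mathbf v,\boldsymbol\xi\rangle=-2Fa-\langle\mathbf g,\boldsymbol\xi\rangle,\qquad a=\tfrac12\,\mathbf e\cdot\!\int\mathbf r\times\mathbf t\,ds. \tag{4}$$

The driving torque is $-2Fa$, where $a$ is the signed area of the rod's projection along the axis.

We need one more family of displacements. Let $\mathsf P=\mathsf I-\mathbf t\mathbf t^{T}$ and $\varpi=\sigma^2-s^2$. For $\boldsymbol\zeta\in H^1$ parallel to $\mathbf e$ at the ends, set

$$\mathbf X[\boldsymbol\zeta]=\int_{-\sigma}^s\mathsf P(\boldsymbol\zeta-\varpi\boldsymbol\lambda)\,ds,\qquad \boldsymbol\lambda=\Big(\int\varpi\mathsf P\,ds\Big)^{-1}\!\int\mathsf P\boldsymbol\zeta\,ds. \tag{5}$$

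The matrix is invertible because $\mathbf t$ is not constant, and by compactness it is uniformly so at bounded energy. The field $\mathbf X[\boldsymbol\zeta]$ is admissible. Its time derivative contains $\dot{\mathbf r}'$ only under an integral, so one integration by parts gives

$$\|\dot{\mathbf X}\|\le C\big(\|\dot{\mathbf r}\|+\|\dot{\boldsymbol\zeta}\|\big) \tag{6}$$

when $\mathbf t$ and $\boldsymbol\zeta$ are bounded in $H^1$. If $\mathbf t_0$ is the tangent of another configuration, then $-\mathsf P\mathbf t_0=\mathbf t-\mathbf t_0-\frac12|\mathbf t-\mathbf t_0|^2\mathbf t$. Hence, in $H^1$,

$$\mathbf X[-\mathbf t_0]'=\mathbf t-\mathbf t_0+O\big(\|\mathbf t-\mathbf t_0\|_\infty\|\mathbf t-\mathbf t_0\|_{H^1}\big). \tag{7}$$

## III. RESULTS

### A. Buckled shapes in the absence of follower force

At equilibrium $\mathbf f=-\mathbf p$ is constant, and

$$\mathbf q'=\mathbf t\times\mathbf p,\qquad\mathbf t'=\mathbf q\times\mathbf t. \tag{8}$$

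If $\mathbf p=0$, the tangent precesses uniformly and cannot have mean $\ell\mathbf e$. So $\mathbf p=P\hat{\mathbf p}$ with $P>0$. We take $\hat{\mathbf p}$ as the north pole of the sphere, and write $u=\mathbf t\cdot\hat{\mathbf p}$ and $\phi$ for the azimuth of $\mathbf t$.

The classical first integrals [14] give, for the curvature $\kappa$ and the geometric torsion $\mathcal T$,

$$\begin{gathered}\kappa^2=2(H+Pu),\qquad b\equiv(1-u^2)\phi'=\mathbf q\cdot\hat{\mathbf p}-\tau u,\\ u'^2=\kappa^2(1-u^2)-b^2\equiv\Phi(u),\qquad \kappa^2\mathcal T=\tau\kappa^2+Pb=\tfrac12\tau\kappa^2+c_0.\end{gathered}\tag{9}$$

Here $H$, $c_0$ and $\mathbf q\cdot\hat{\mathbf p}$ are constants. The cubic $\Phi$ has roots $u_3\le-1\le u_2\le u_1\le1$, and $u$ moves between $u_2$ and $u_1$.

The moment has the same length at both ends, and $\mathbf q(\sigma)-\mathbf q(-\sigma)=\ell\,\mathbf e\times\mathbf p$. Since $u'=\mathbf q\cdot(\mathbf t\times\hat{\mathbf p})$, it follows that

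$$u'(\pm\sigma)=\pm\tfrac12\ell P\,|\mathbf e\times\hat{\mathbf p}|^2. \tag{10}$$

Thus $u$ is even in $s$. It is not constant: its mean is $\ell u(\sigma)$, and $u\equiv0$ contradicts (10). Equation (10) also excludes the homoclinic solution, so $u$ has a finite period $T$.

By uniqueness for (8), $\mathbf t(-s)$ is the mirror image of $\mathbf t(s)$ in a plane containing $\hat{\mathbf p}$, $\mathbf t(0)$ and $\mathbf e$. This is the known flip symmetry of clamped rods [15]. We measure $\phi$ from this plane, so that $\phi(0)=0$ and, when $\mathbf e\nparallel\mathbf p$, $\phi(\sigma)\in\pi\mathbb Z$. Let $\mathbf j$ be the unit normal of the plane, pointing toward $\phi=\pi/2$.

**Lemma 1.** *A base state has $\sigma\le T$. If $\mathbf e\nparallel\mathbf p$, then $\sigma<T$ and $u'(\sigma)>0$.*

*Proof.* The second variation is $Q(\boldsymbol\eta)=\int\boldsymbol\eta\cdot\mathcal L\boldsymbol\eta\,ds+A(\delta\Sigma)^2$, on tangent fields with zero mean and zero end values. The Jacobi operator $\mathcal L$ annihilates $\mathbf t'$ and $\hat{\mathbf p}\times\mathbf t$. These fields are linearly dependent wherever $u'=0$. So one non-trivial combination of them vanishes at all maxima of $u$, and another at all minima.

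Suppose $\sigma>T$. Restrict the appropriate combinations to $[-T,0]$, $[-T/2,T/2]$ and $[0,T]$, extending each by zero. For each piece, $\hat{\mathbf p}\cdot\boldsymbol\eta$ and the integrand of $\delta\Sigma$ are multiples of $u'$, and so integrate to zero. Only two components of the mean remain. Some non-zero combination $\boldsymbol\eta$ of the three pieces therefore has zero mean.

Integration by parts reduces $Q(\boldsymbol\eta)$ to the products of $\boldsymbol\eta$ with the jumps of $\boldsymbol\eta'$ at turning points of $u$. If $\mathbf t'\ne0$ at such a point, $\boldsymbol\eta$ is parallel to $\mathbf t'$, while the jump is a combination of $\mathbf t''$ and $\hat{\mathbf p}\times\mathbf t'$. Both are orthogonal to $\mathbf t'$ there. If $\mathbf t'=0$, the jump is parallel to $\mathsf P\mathbf p$ and $\boldsymbol\eta$ to $\hat{\mathbf p}\times\mathbf t$. In either case the product vanishes.

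Hence $\boldsymbol\eta$ minimizes $Q\ge0$, solves the linearized equations and is analytic. This is impossible, because it vanishes near the ends. The last statement follows from (10). ∎

### B. Torque exerted by the follower force

Let $\mathbf S=\int\mathbf r\times\mathbf t\,ds$ be the area vector, a familiar quantity in the theory of elastic curves [16]. Put $\mathbf q_0=\mathbf q(-\sigma)$, so that $\mathbf q=\mathbf q_0+\mathbf r\times\mathbf p$. Taking the product with $\mathbf t$ and integrating gives $\mathbf p\cdot\mathbf S=-(1-\ell)\tau$. Integrating $\mathbf t'=\mathbf q\times\mathbf t$ gives

$$\int(\mathbf p\cdot\mathbf t)\,\mathbf r\,ds=\ell\,\mathbf q_0\times\mathbf e+\tfrac12\ell^2\mathbf p .$$

An integration by parts then yields $\mathbf S\times\mathbf p=\ell^2(\mathbf p\cdot\mathbf e)\mathbf e-\ell^2\mathbf p-2\ell\,\mathbf q_0\times\mathbf e$. Finally, $P^2\mathbf S=(\mathbf p\cdot\mathbf S)\mathbf p+\mathbf p\times(\mathbf S\times\mathbf p)$. So at every equilibrium

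$$2a=\frac{2\ell\,\mathbf q\cdot\mathbf p-(1+\ell)\,\tau\,\mathbf p\cdot\mathbf e}{P^2}=\frac{2\ell\,b(\sigma)-(1-\ell)\,\tau\,u(\sigma)}{P}. \tag{11}$$

The two terms can have opposite signs. The first result is that they never cancel in a twisted base state.

**Theorem 1.** *For $0<A\le1$ and $0<\ell<1$, every non-planar base state has $a\tau<0$.*

A rod at rest with $F\neq0$ must have $a=0$, by (4). A follower force of any size therefore sets every such state into rotation, initially in the sense of $F\tau$.

*Proof.* By reflection we may assume $\tau\le0$, so that $0\le\Sigma\le2\pi$. We use repeatedly a *reversal*, a device familiar from the study of optimal elasticae [17]. If the tantrix passes twice through a point, we may run the intervening loop backwards. This preserves the end conditions and the bending energy, and changes the sign of that loop's area.

*Step 1: the enclosed area.* Let $b_\pm$ be the values of $b$ at $u=\pm1$, so that $b_+\ge b_-$ and $\Phi(\pm1)=-b_\pm^2$. Then $\phi=\operatorname{sgn}(b_-)\,\alpha+\operatorname{sgn}(b_+)\,\beta$, where

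$$\alpha(s)=\frac{|b_-|}2\int_0^s\frac{ds}{1+u},\qquad\beta(s)=\frac{|b_+|}2\int_0^s\frac{ds}{1-u}.$$

As in the theory of the heavy top [18], apply Cauchy's formula at $u=\pm1$ to $(-\Phi)^{-1/2}$, cut along $(-\infty,u_3]$ and $[u_2,u_1]$. For $b_\pm\ne0$ this gives

$$\alpha(T)=\pi-\gamma_-,\qquad\beta(T)=\pi+\gamma_+,\qquad\gamma_\pm=\int_{-\infty}^{u_3}\frac{|b_\pm|\,du}{|u\mp1|\sqrt\Phi}. \tag{12}$$

A passage through a pole is treated as a limit of near misses. At the north pole $\beta$ and $\phi$ jump by $\pi$. At the south pole $\alpha$ jumps by $\pi$ and $\phi$ by $-\pi$. The corresponding $\gamma$ is zero.

The area of the tantrix is represented by

$$\Sigma_0=\int_{-\sigma}^{\sigma}(1-u)\,d\phi=A\Sigma\pm4\alpha(\sigma),$$

with the plus sign when $b_->0$ and the minus sign otherwise. Since $\Sigma_0\equiv\Sigma$,

$$\pm4\alpha(\sigma)\equiv(1-A)\Sigma\pmod{4\pi},\qquad0\le(1-A)\Sigma<2\pi. \tag{13}$$

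If $\tau=0$, then $b$ is a constant, non-zero because the rod is not planar. Lemma 1 and (12) give $0<\alpha(\sigma)<\pi$, contradicting (13). So $\tau<0$.

If $\mathbf e=\hat{\mathbf p}$, then $b(\sigma)=0$ and (11) gives $a>0$. If $\mathbf e=-\hat{\mathbf p}$, the tantrix closes smoothly and $\sigma$ is $T/2$ or $T$. The first value gives $4\alpha(\sigma)=2\pi$, which violates (13). The second gives two congruent loops, and reversing one lowers $\Sigma$ to zero. We may therefore assume $\mathbf e\nparallel\mathbf p$.

Equation (13) now leaves two cases.

- **Case I:** $b_->0$, or $b_-=0$ with $u_2>-1$. Then $b>0$ along the rod and $\Sigma_0=\Sigma$.
- **Case II:** otherwise. Then $0<\alpha(\sigma)\le\pi$, which forces $\Sigma_0=\Sigma-4\pi\le-2\pi$ and $\alpha(\sigma)>\pi/2$.

*Step 2: Case II does not occur.* Since $\alpha(\sigma)>\pi/2$, we have $T/2<\sigma<T$. As $u'(\sigma)>0$, the midpoint is a maximum of $u$. Since $\Sigma_0<0$, we have $b\le0$ at $u=u_2$. Equation (9) then gives $c_0\le0$ and $\mathcal T<0$ everywhere. The curvature does not vanish, as that would require $u_2>-1$ and $b=0$ there, making $\Sigma_0$ positive.

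Let $h$ be the heading of the tantrix, measured from east toward north. It obeys $h'=\mathcal T-u\phi'$, so

$$\int_0^s(1-u)\,d\phi=\phi(s)+h(s)-h(0)+\int_0^s|\mathcal T|\,ds. \tag{14}$$

We claim there is a point $s_1\le\sigma$ in the mirror plane with $\phi(s_1)+h(s_1)-h(0)=-\pi-\varsigma$ for some $\varsigma\in[0,\pi/2]$.

If $b_+<0$, then $\gamma_+<\gamma_-$, so $0<\alpha(\sigma)+\beta(\sigma)<2\pi$ and $\phi(\sigma)=-\pi$. The heading starts due west, always has a westward component, and ends between west and north. We take $s_1=\sigma$.

If $b_+\ge0$, then $\phi=\beta-\alpha$. It rises and then falls to $\phi(T/2)=(\gamma_++\gamma_-)/2>0$, and by (12) it exceeds $-\pi/2$ on $[T/2,T]$. The heading passes from $0$ to $-\pi$ at $T/2$, and then stays in $(-2\pi,-\pi)$. If $\phi(\sigma)\ge\pi$, Eq. (14) would give $\Sigma_0>-2\pi$. Hence $\phi(\sigma)=0$, and we take for $s_1$ the first positive zero of $\phi$. There the heading lies between west and north, which proves the claim.

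The $\mathbf j$-component $B$ of the binormal vanishes at $s=0$ and has modulus $\sin\varsigma$ at $s_1$. The Frenet equations give $|B'|\le|\mathcal T|\sqrt{1-B^2}$, strictly where $\mathbf t\cdot\mathbf j\ne0$ and $\mathcal T\neq0$. Hence $\int_0^{s_1}|\mathcal T|\,ds>\varsigma$. By (14), the loop $|s|\le s_1$ has area $-\Sigma_1$ with $\Sigma_1<2\pi$.

The rest of the tantrix has area $-\Sigma_2$, where $\Sigma_2=-2\int_{s_1}^\sigma\phi\,du<2\pi$. This holds because the range is either empty or has $u$ increasing and $\phi>-\pi/2$. Since $\Sigma_1+\Sigma_2=4\pi-\Sigma$, we obtain $|\Sigma_1-\Sigma_2|<\Sigma$. Reversing the inner loop lowers the energy, a contradiction.

*Step 3: Case I.* If $u(\sigma)\ge0$, Eq. (11) gives $a>0$ at once. Suppose then that $u(\sigma)<0$, so the ends are in tension.

The azimuth increases, and $\phi(\sigma)=\pi$. Otherwise the tantrix would split at $\phi=\pm\pi$ into two loops of positive area, and reversing one would lower $|\Sigma|$. The bound $\Sigma\le2\pi$ now reads

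$$\int_0^\pi u\,d\phi\ge0. \tag{15}$$

The mean of $u$ in $s$ is $\ell u(\sigma)>u(\sigma)$, so $u$ is not increasing throughout $(0,\sigma)$. It therefore falls from a maximum at $s=0$ to a minimum, and then rises to $u(\sigma)$.

Put $z(\phi)=u/\sqrt{1-u^2}$ and $z_e=-z(\pi)>0$. The quantity $z_{\phi\phi}+z$ has the sign of $\mathcal T$. For $|\lambda|\le z_e$ let $\chi_\lambda=z-\lambda\cos\phi$. Call an interval between consecutive zeros of $\chi_\lambda$, of length less than $\pi$, a *lobe*. By Wirtinger's inequality, each lobe contains a point where $\chi_\lambda$ and $\mathcal T$ have opposite signs.

On a positive lobe $z>-z_e$, so the lobe lies where $u$ is still falling. By (9), $\kappa^2\mathcal T$ is a decreasing function of $u$. Therefore:

(∗) If $\chi_\lambda$ has a positive lobe, then $\mathcal T<0$ from $\phi=0$ up to some point of that lobe.

Suppose $\chi_{z_e}$ is negative at one point and positive at a later one. Since $\chi_{z_e}(\pi)=0$, the later point lies in a positive lobe. By (∗) the earlier point cannot lie in a negative lobe. Hence $\chi_{z_e}(0)<0$, that is, $z(0)<z_e$. Also $z(0)>0$ by (15).

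Now take $\lambda=z(0)$. Then

$$\chi_\lambda(\phi)=\int_0^\phi\sin(\phi-\tilde\phi)\,(z_{\phi\phi}+z)\,d\tilde\phi$$

is negative on any initial interval on which $\mathcal T<0$, and such an interval exists. It is also negative at $\pi$. By (∗) it has no positive lobe. So $z\le z(0)\cos\phi$, strictly near $\phi=0$. As $u$ is an odd increasing function of $z$, this contradicts (15).

Thus $\chi_{z_e}$ is first non-negative and then non-positive. Let $x$ and $y$ be the components of $\mathbf r$ along $\mathbf j\times\mathbf e$ and $\mathbf j$. On $(0,\sigma)$, $x'$ is a positive multiple of $\chi_{z_e}$ and $y'>0$. Flip symmetry gives $x(0)=x(\sigma)=0$. Hence $x\ge0$, and $x\not\equiv0$ because the rod is not planar. It follows that $a=2\int_0^\sigma xy'\,ds>0$. ∎

### C. Range of non-planar base states

The out-of-plane bifurcation of the elastica is well known [7, 8]. We need the stronger statement that beyond it no base state is planar. Define the modulus $k$ by $\ell=2E/K-1$, where $K$ and $E$ are the complete elliptic integrals, and set

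$$A_c(\ell)=\frac GN,\qquad G=\frac{1-3\ell}2+2k^2\ell,\qquad N=\frac{(1-\ell)(1-3\ell)}4+2k^2\ell. \tag{16}$$

The inequality $E>(1-k^2)K$ gives $1-\ell<2k^2$, and hence $N>0$.

**Lemma 2.** *In the region $\mathcal R=\{0<A\le1,\ A<A_c(\ell)\}$, all base states are non-planar.*

*Proof.* For a planar state, (9) gives $\tau=c_0=b=0$. The tangent then moves as a pendulum on a great circle, and $\Sigma=0$.

If $\mathbf e\nparallel\mathbf p$, that circle lies in the mirror plane, so $\mathbf t'(0)=0$ and $u(0)$ is a minimum. Lemma 1 gives $\sigma<T/2$. The tangent turns monotonically to $\mathbf e$ through an angle less than $\pi$, and cannot have mean $\ell\mathbf e$.

So $\mathbf e\parallel\mathbf p$, the tantrix closes smoothly, and $\sigma\in\{T/2,T\}$. One full turn has area $2\pi$, which is excluded. With two turns, reversing one would give a minimizer with a corner in its tantrix. Only the first Euler mode remains.

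Rescale this mode so that $P=1$ and $|s|\le2K$. Its signed curvature is $\kappa=2k\,\mathrm{cn}$, and $u=1-2k^2\mathrm{sn}^2$. For an out-of-plane variation $\chi$ of the tangent,

$$Q=\int\chi\mathcal L\chi\,ds+\frac A{4K}\Big(\int\kappa\chi\,ds\Big)^2,\qquad\mathcal L=-\partial_s^2-\kappa^2-u.$$

With $\Lambda(s)=\int_0^s\mathrm{dn}^2$, take

$$\chi=E\,(u+\mathrm{cn}-s\,\mathrm{sn}\,\mathrm{dn})+2(K-E)(\Lambda\,\mathrm{sn}\,\mathrm{dn}-k^2\mathrm{sn}^2\mathrm{cn}).$$

It vanishes at the ends. So does its antiderivative $E(2\Lambda-s+s\,\mathrm{cn})+2(K-E)(\mathrm{sn}\,\mathrm{dn}-\Lambda\,\mathrm{cn})$. Direct differentiation gives

$$\mathcal Lu=-1,\quad\mathcal L(\mathrm{cn}-s\,\mathrm{sn}\,\mathrm{dn})=(2-4k^2)\,\mathrm{cn},\quad\mathcal L(\Lambda\,\mathrm{sn}\,\mathrm{dn}-k^2\mathrm{sn}^2\mathrm{cn})=-2(1-k^2)\,\mathrm{cn}.$$

Thus $\mathcal L\chi=-E-2KG\,\mathrm{cn}$. Standard integrals of $\mathrm{sn}^2$ and $\mathrm{sn}^4$ give $\int\chi\,\mathrm{cn}\,ds=2K^2N/k^2$. Therefore $Q=4K^3N(AN-G)/k^2$, which is negative in $\mathcal R$. ∎

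Since $G-N=(1-3\ell)(1+\ell)/4$, the region $\mathcal R$ contains every $A\le1$ when $\ell<1/3$. For $\ell\le0.4$ we have $k^2>1/2$, so $G-0.8N>0.3-0.5\ell-0.6\ell^2>0$. Thus $\mathcal R$ also contains $A=0.8$ for all $\ell\le0.4$. These ranges include all the swirling cases plotted in Ref. [1].

### D. Absence of flipping under weak forces

In a flip, the twist and the torque pass through zero. The follower force has unlimited time to supply the energy for this, so the small size of $F$ does not by itself prevent it.

**Theorem 2.** *Let $(\ell,A)\in\mathcal R$. There are $F_0,\delta_0>0$ such that, if $0<|F|\le F_0$, every motion with $\mathcal E(0)\le U_{\min}+\delta_0$ satisfies $a\tau\le-c$ at all times. For a motion defined for all $t\geq0$, the upper and lower long-time averages of $\|\mathbf v\|^2$ lie between $c|F|$ and $C|F|$.*

The proof adapts Malkin's idea of stability under persistent disturbances.

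*Proof.* Minimizing sequences have subsequences converging to base states, and $a$ and $\tau$ pass to the limit. By Theorem 1 and Lemma 2, $a\tau\le-c$ whenever $U$ is close enough to $U_{\min}$.

The equilibria form a real-analytic set in the variables $(\mathbf q_0,\mathbf p)$. Such a set is a countable union of connected analytic manifolds [19], and $U$ is constant on each. We can therefore choose a level $\mathcal E_0>U_{\min}$, within the range just found, that is not the energy of any equilibrium. Put $\delta_0=(\mathcal E_0-U_{\min})/2$. We show that $\mathcal E$ never reaches $\mathcal E_0$ when $F$ is small.

Otherwise there are forces $F_i\to0$ and motions that reach $\mathcal E_0$ for the first time at instants $t_i$. By (3), $t_i\to\infty$. Shift the last unit of time before $t_i$ to $[0,1]$. There $\mathcal E\le\mathcal E(1)=\mathcal E_0$, so (3) gives

$$\int_0^1\langle\mathbf g,\mathbf v\rangle\,dt\le C|F_i|^{3/2}.$$

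Consequently $\mathbf v_i\to0$ in $L^2$ of space and time, and $\mathcal E\to\mathcal E_0$ uniformly. Along a subsequence, $(\mathbf t_i,\Sigma_i)$ converges uniformly to a time-independent configuration $(\mathbf t_\infty,\Sigma_\infty)$. The convergence is also weak in $H^1$ at each time.

Let $\theta(t)\geq0$ be smooth and supported in $(0,1)$, and fix $\boldsymbol\zeta$. Insert $\theta\,\mathbf X[\boldsymbol\zeta]$ in (2) and integrate in time. By (6), the inertial term tends to zero after integration by parts. So do the force and drag terms. Thus

$$\int_0^1\theta\;dU\big[\mathbf X[\boldsymbol\zeta]\big]\,dt\to0. \tag{17}$$

For $\boldsymbol\zeta=-\mathbf t_\infty$, Eq. (7) turns this into $\int\theta\,\|\mathbf t_i'-\mathbf t_\infty'\|^2dt\to0$. The convergence is therefore strong, and the limit has $U=\mathcal E_0$. We may now pass to the limit in (17) for every $\boldsymbol\zeta$. The limit is an equilibrium of energy $\mathcal E_0$, a contradiction.

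Averaging (3) bounds the mean of $\|\mathbf v\|^3$ by $C|F|^{3/2}$, which gives the upper bound on $\|\mathbf v\|^2$. For the lower bound, average (4). The area $a$ has one sign and is bounded away from zero, while $|\langle\mathbf g,\boldsymbol\xi\rangle|\le C\|\mathbf v\|^2$. ∎

### E. Isolation of the base states

To find the frequency we need to know that the shape cannot drift along a continuum of minimizers.

**Lemma 3.** *For almost every $(\ell,A)\in\mathcal R$ there are finitely many base states up to rotation. At each, the second variation has at most one null direction besides rotation.*

*Proof.* Move the tangent of a base state along $\varpi\mathsf P\boldsymbol\lambda$ and normalize it. By the implicit function theorem, this gives competitors for nearby $\ell$, with locally uniform $C^2$ bounds on their energy. So $U_{\min}(\ell,A)$ is locally semiconcave. By Alexandrov's theorem [20] it has a second-order Taylor expansion almost everywhere. Fix such a point.

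The function $U-U_{\min}$, of the configuration and the parameters together, is non-negative and vanishes at base states. Its first derivatives there give

$$\Sigma^2=2\,\partial_AU_{\min},\qquad\mathbf p\cdot\mathbf e=-\partial_\ell U_{\min}.$$

Its second-order part is a non-negative quadratic form, so any null vector of $Q$ lies in the kernel of that form. Pairing with changes of $A$ and of $\ell$ shows that such a vector has $\delta\Sigma=0$ and $\delta\mathbf p\cdot\mathbf e=0$.

Let $\mathbf q_\pm$ be the parts of $\mathbf q(\pm\sigma)$ normal to $\mathbf e$. Integrating the first relation in (9) gives

$$\tfrac12|\mathbf q_\pm|^2=U-\tfrac12A\Sigma^2+(1-\ell)\,\mathbf p\cdot\mathbf e. \tag{18}$$

An equilibrium is determined by $\tau$, $\mathbf p\cdot\mathbf e$ and $\mathbf q_\pm$, because $\mathbf q_+-\mathbf q_-=\ell\,\mathbf e\times\mathbf p$. The same is true of solutions of the linearized problem. Also $\mathbf q_\pm\neq0$, since otherwise the rod would be straight. By the linearization of (18), a null vector can only change the directions of $\mathbf q_+$ and $\mathbf q_-$. The nullity is thus at most two, and rotation accounts for one.

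All base states with $\tau<0$ share $\tau$, $\mathbf p\cdot\mathbf e$ and $|\mathbf q_\pm|$. Up to rotation they are labelled by the angle between $\mathbf q_+$ and $\mathbf q_-$. The end conditions and the condition $U=U_{\min}$ are analytic in this angle, so they hold for finitely many angles or for all. The angle $\pi$ would give $\mathbf e\nparallel\mathbf p$ and $b(-\sigma)=0$, whereas the proof of Theorem 1 shows $b>0$. ∎

### F. Frequency of swirling

We define the swirling rate $\Omega$ and the residual velocity $\mathbf w$ by

$$\mathcal I=\|\boldsymbol\xi\|^2,\qquad\Omega=\langle\mathbf v,\boldsymbol\xi\rangle/\mathcal I,\qquad\mathbf w=\mathbf v-\Omega\boldsymbol\xi.$$

Let $D=\langle\mathbf g(\mathbf t,\boldsymbol\xi),\boldsymbol\xi\rangle$ be the drag torque at unit rotation rate. A star denotes values in a given equilibrium $\mathbf r_*$. Put

$$\Omega_\infty=-\operatorname{sgn}(Fa_*)\sqrt{\frac{2|Fa_*|}{D_*}},\qquad t_{\rm s}=\frac{\mathcal I_*}{D_*|\Omega_\infty|}. \tag{19}$$

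**Theorem 3.** *Let $\mathbf r_*$ be a base state at parameters for which Lemma 3 holds. Alternatively, let it be any equilibrium with $a_*\neq0$ whose second variation is positive apart from rotation. There is $\nu>0$ such that the following hold for all small $F\ne0$.*

*(i) A rod released from rest at $\mathbf r_*$ satisfies, uniformly in $t>0$,*

$$\Omega(t)=\Omega_\infty\tanh(t/t_{\rm s})\,\big[1+O(|F|^\nu)\big],\qquad\|\mathbf w\|=O(|F|^{1/2+\nu}). \tag{20}$$

*(ii) Every motion starting in a fixed $H^2\times L^2$ neighborhood of this rest state has $|\Omega/\Omega_\infty-1|\le C|F|^\nu$ at all late times.*

*If the second variation is positive apart from rotation, then $\nu=1/6$.*

In case (i) the swirling rate never returns to zero. The proof uses perturbed energy functionals, a standard method for damped waves [21]. We apply it twice, the second time with the rotation removed.

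*Proof.* *Step 1: a restoring displacement.* We work in a frame turned through an angle $\psi(t)$, chosen so that $\langle\mathbf r,\boldsymbol\xi_*\rangle=0$. Put $\mathbf y=\mathbf r-\mathbf r_*$. Then $\dot{\mathbf y}=\mathbf w+(\Omega-\dot\psi)\boldsymbol\xi$. Since $\dot{\mathbf y}\perp\boldsymbol\xi_*$ and $\mathbf w\perp\boldsymbol\xi$,

$$\|\dot{\mathbf y}-\mathbf w\|+|\Omega-\dot\psi|\le C\|\mathbf y\|\,\|\mathbf w\|. \tag{21}$$

On this slice of configurations, $\mathbf r_*$ is an isolated minimum with at most one null direction. Let $\mathbf z_0$ be the displacement in that direction, or any non-zero admissible displacement in the slice if there is none. Put $x=\langle\mathbf y,\mathbf z_0\rangle$.

The second variation is a compact perturbation of the $H^1$ norm, so it is coercive on $x=0$. Minimizing $U$ at fixed small $x$ therefore gives an analytic curve of tangents $\mathbf t_x$. Its energy is $U_*+c_1x^{2n}+O(x^{2n+1})$, with $c_1>0$ and $n\ge1$. The non-degenerate case is $n=1$.

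In local coordinates $(x,\eta)$, with $\eta=0$ on this curve, $U-U_*$ is comparable to $x^{2n}+|\eta|^2$. Set $\mathbf X=\mathbf X[-\mathbf t_x+x\,\partial_x\mathbf t_x]$. On the curve, $\mathbf X'=x\,\partial_x\mathbf t_x$ exactly. By (7), and up to a rotation, $\mathbf X$ has components $(x,\eta)+O(|x||\eta|+|\eta|^2)$. Together with (6) and $|\dot x|\le C\|\dot{\mathbf y}\|$, this gives

$$dU[\mathbf X]\ge c\,(U-U_*),\qquad\|\dot{\mathbf X}\|\le C\|\mathbf w\|,\qquad\|\mathbf X\|_{H^2}+\|\mathbf y\|_{H^2}\le C(U-U_*)^{1/2n}. \tag{22}$$

*Step 2: total energy.* Write $\epsilon=|F|^{1/2}$ and $\Delta=\mathcal E-U_*$. In the turning frame, $\dot{\mathbf v}$ in (2) is replaced by $\dot{\mathbf v}+\dot\psi\,\mathbf e\times\mathbf v$. Equations (2), (21) and (22) give

$$\frac d{dt}\langle\mathbf v,\mathbf X\rangle\le-c\Delta+C\|\mathbf v\|^2+C\epsilon^2.$$

Let $V_1=\Delta+\epsilon\langle\mathbf v,\mathbf X\rangle$, so that $|V_1-\Delta|\le\Delta/2+C\epsilon^2$. Use (3) and the inequality $C\epsilon\|\mathbf v\|^2-c\|\mathbf v\|^3\le C\epsilon^3$. We find $\dot V_1\le C\epsilon^3-c\epsilon V_1$, and hence

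$$\Delta(t)\le3\Delta(0)\,e^{-c\epsilon t}+C\epsilon^2.$$

By (22), this bound keeps the motion in the neighborhood where it was derived. From $t=0$ in case (i), and after a finite time in case (ii), we therefore have

$$\|\mathbf v\|+|\Omega|\le C\epsilon,\qquad\|\mathbf y\|_{H^2}+\|\mathbf X\|_{H^2}\le C\rho,\qquad\rho\equiv\epsilon^{1/n}.$$

Since $\dot{\mathcal I}=2\langle\boldsymbol\xi,\mathbf e\times\mathbf w\rangle$, Eq. (4) becomes

$$\mathcal I_*\dot\Omega=-2Fa_*-D_*\Omega|\Omega|+O\big(\epsilon\|\mathbf w\|+\epsilon^2\rho\big). \tag{23}$$

In particular, $\dot\Omega=O(\epsilon^2)$.

*Step 3: energy of vibration.* Let $W=\Delta-\frac12\mathcal I\Omega^2=\frac12\|\mathbf w\|^2+U-U_*$. Subtracting $\Omega$ times (4) from the identity in (3) gives exactly

$$\dot W=-\big\langle\mathbf g(\mathbf t,\mathbf v)-\mathbf g(\mathbf t,\Omega\boldsymbol\xi),\mathbf w\big\rangle-\langle\boldsymbol\Gamma,\mathbf w\rangle,$$

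$$\boldsymbol\Gamma=F\mathbf t+\Omega|\Omega|\,\mathbf g(\mathbf t,\boldsymbol\xi)+\Omega^2\,\mathbf e\times\boldsymbol\xi.$$

The first term is at most $-c\|\mathbf w\|^3$, because $(|\mathbf a|\mathbf a-|\mathbf b|\mathbf b)\cdot(\mathbf a-\mathbf b)\ge\frac12|\mathbf a-\mathbf b|^3$.

The second term is almost a time derivative. Let $\boldsymbol\Gamma_*$ be $\boldsymbol\Gamma$ evaluated on the shape $\mathbf r_*$ at the current $\Omega$. Then $\boldsymbol\Gamma_*=O(\epsilon^2)$, $\dot{\boldsymbol\Gamma}_*=O(\epsilon^3)$ and $\boldsymbol\Gamma-\boldsymbol\Gamma_*=O(\epsilon^2\rho)$. With (21),

$$\frac d{dt}\big(W+\langle\boldsymbol\Gamma_*,\mathbf y\rangle\big)\le-c\|\mathbf w\|^3+C\epsilon^3\rho.$$

Next, $\dot{\mathbf w}=\dot{\mathbf v}-\dot\Omega\boldsymbol\xi-\Omega\,\mathbf e\times\dot{\mathbf y}$, and the last two terms are $O(\epsilon^2)$. Equations (2) and (22) give

$$\frac d{dt}\langle\mathbf w,\mathbf X\rangle\le-cW+C\|\mathbf w\|^2+C\epsilon^2\rho.$$

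Choose $\mu=\epsilon\rho^{1/3}$ and set $V_2=W+\langle\boldsymbol\Gamma_*,\mathbf y\rangle+\mu\langle\mathbf w,\mathbf X\rangle$. Then $|V_2-W|\le C\mu^2$, and the last two inequalities give $\dot V_2\le C\mu^3-c\mu V_2$. So $W\le C\mu^2$ for all $t$ in case (i), and eventually in case (ii).

*Step 4: the swirling rate.* We now have $\|\mathbf w\|\le C\mu$. The error in (23) is therefore $O(|F|^{1+\nu})$ with $\nu=1/(6n)$. Thus $\Omega$ lies between the solutions of

$$\mathcal I_*\dot\Omega=-2Fa_*\,(1\pm C|F|^\nu)-D_*\Omega|\Omega|$$

with the same initial value. Each of these tends to $\Omega_\infty[1+O(|F|^\nu)]$, which proves (ii). Starting from rest they equal $\lambda\Omega_\infty\tanh(\lambda t/t_{\rm s})$, with $\lambda=1+O(|F|^\nu)$. The ratio $\lambda\tanh(\lambda y)/\tanh y$ lies between $1$ and $\lambda^2$ for all $y>0$, which proves (i). ∎

## IV. PERSPECTIVES: COMPARISON WITH SIMULATED FLIPS

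Theorem 1 confirms the proposal of Ref. [1] that the axial moment of the follower force drives swirling at any non-zero force. Two other features reported there do not extend to weak forces in this model. The frequency grows as $|F|^{1/2}$, and there are no relaxation oscillations. The slow dynamics (23) is, to leading order, a single first-order equation with one attracting state.

In dimensional variables, with the notation of Ref. [1], the terminal rate is

$$\Omega_\infty^2=\frac{4\,|Fa_*|}{\rho_{\rm f}\,d\displaystyle\int\big(C_\perp|\boldsymbol\xi_\perp|^3+\pi C_\parallel|\boldsymbol\xi_\parallel|^3\big)\,ds}. \tag{24}$$

At fixed $A$ and slack, it depends on neither the mass nor the bending stiffness of the rod.

Our threshold $F_0$ is not explicit. We therefore cannot say whether the simulated forces lie below it; the force 1 N/m used there corresponds to $FL^3/EI\approx17.5$. The reported flips may belong to a regime above the threshold, or may involve the rotary inertia that we neglect.

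We have not tested a third possibility. The unknowns in Ref. [1] are curvatures, velocities and forces, so the relative position and rotation of the clamps are conserved only to discretization error. A slow drift in the end rotation could drain the twist until the rod snaps. Monitoring Fuller's relation and $\int\mathbf t\,ds$ over a flipping cycle would detect such a drift.

## V. SUMMARY

We have analyzed twisted clamped filaments driven by a follower force against quadratic drag. The driving torque is given by the clamp reactions through Eq. (11). It is non-zero in every non-planar state of least energy with $A\le1$, and its sign is that of $F\tau$. Throughout the region $\mathcal R$ defined by Eq. (16), weak forces sustain motion and never cause a flip. For almost all parameters in that region, the rod spins up according to Eq. (20) and keeps turning at the rate (24), to leading order in the force. An explicit value of the flipping threshold, and the dynamics above it, remain open.
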